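\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\adj}{\mathrm{adj}}

\title[Brill-Noether loci with special determinant]{The dimension of rank two Brill-Noether loci with special determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H51 $\cdot$ Secondary 14H60}

\begin{document}
\begin{abstract}
Let $C$ be a generic curve of genus $g$ with canonical bundle $\omega$, and let $D$ be a generic effective divisor. Consider the locus of semistable bundles of rank two and determinant $\omega(-D)$ with at least $k$ sections. We show that, for all $k$ and all degrees, its dimension exceeds the value predicted by Osserman by at most $g/2+3$. We also prove that for generic $P,Q\in C$, the theta divisors of the line bundles $\mathcal O(aQ-aP)$, $a\ge0$, meet in the expected dimension on the moduli space of rank two bundles with canonical determinant.
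\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a nonsingular complex projective curve of genus $g\ge2$ with canonical bundle $\omega$. If $C$ is generic, the loci of line bundles with a given number of sections have the expected dimension \cite{GH80}, and all Petri maps of line bundles are injective \cite{Gie82}. In higher rank, most results construct one good component. Castorena, L\'opez Mart\'in and Teixidor \cite{CLT} obtain in this way a generically smooth component for a wide range of invariants. They suggest that degeneration to chains of elliptic curves might also bound the dimension of the whole locus. Such a bound requires control of every possible limit.

In rank two, the expected dimension itself depends on the determinant. Let $D$ be an effective divisor of degree $\delta$ and let $L=\omega(-D)$. Denote by $\mathcal B^k_L$ the locus of polystable bundles with at least $k$ sections in the moduli space $SU_C(2,L)$. For a bundle $E$ in this locus, $\omega\otimes E^*=E(D)$, and the trace-free Petri map
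\begin{equation}\label{petri}
H^0(C,E)\otimes H^0(C,E(D))\longrightarrow H^0(C,(S^2E)(D))
\end{equation}
vanishes on $\wedge^2H^0(C,E)$. The expected codimension is therefore
$$c=k(k+\delta)-\binom k2 .$$
This was observed for $D=0$ by Bertram and Feinberg and by Mukai \cite{BF98,Muk95}. Osserman \cite{Oss13a} proved that, for any $D$, a component whose generic point is stable with exactly $k$ sections has dimension at least $3g-3-c$. Showing that such modified expected dimensions are sharp is the stated aim of his program \cite{Oss13b}.

For $D=0$, sharpness is a theorem of Teixidor \cite{Tei08}. Farkas \cite{Far26} treats the case $g=18$, $\delta=2$, $k=8$, with $D$ varying, in his proof that $\overline{\mathcal M}_{19}$ is of general type. Upper bounds that are linear in $k$ are given in \cite{Baj19}. Our purpose is to give an upper bound involving the full number $c$, for all $g$, $\delta$ and $k$.

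\begin{theorem}\label{main}
Let $C$ be a generic curve of genus $g\ge 2$, let $D$ be a generic effective divisor of degree $\delta\ge0$, and let $L=\omega(-D)$. For every $k\ge1$,
$$\dim\mathcal B^k_L\le \frac{7g}2-k(k+\delta)+\binom k2 .$$
In particular, $\mathcal B^k_L$ is empty if the right hand side is negative.
\end{theorem}

This falls short of sharpness by $g/2+3$, and we do not determine the kernel of (\ref{petri}). For a related family of loci the method loses nothing. Given $P,Q\in C$ and an integer $a$, put
$$\Theta_a=\{E\in SU_C(2,\omega):h^0(E(aQ-aP))>0\}.$$
By Serre duality, $\Theta_a=\Theta_{-a}$.

\begin{theorem}\label{theta}
Let $A$ be a finite set of nonnegative integers and let $(C,P,Q)$ be a generic two-pointed curve of genus $g\ge3$. Then $\bigcap_{a\in A}\Theta_a$ is nonempty of pure dimension $3g-3-|A|$ if $|A|\le3g-3$, and is empty otherwise.
\end{theorem}

The first theorem follows from a statement that allows arbitrary vanishing at two points. To a bundle $E$ with determinant $\omega(mP+nQ)$ and a line $\ell\subset E_Q$, we attach in Definition \ref{defN} a space $N(E,\ell)$ of symmetric tensors. It contains the symmetric products of the sections of any twist $E(iP+jQ)$ with those of its Serre dual. Its dimension plays the role of the number of inversions in Pflueger's theory for line bundles \cite{Pfl26}.

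\begin{pr}\label{N}
Let $(C,P,Q)$ be the geometric generic fiber of an algebraic one-parameter smoothing of a very general chain of $g$ elliptic curves, with $P$ and $Q$ on the two extreme components. If $E$ is semistable of rank two with determinant $\omega(mP+nQ)$, then $\dim N(E,\ell)\le 7g/2$ for every $\ell$.
\end{pr}

The difficulty comes from components of odd degree. Each of them prescribes one direction in the fiber for every order of vanishing, and one must bound how many of these directions can be matched between two such components. The idea of using the independence of the moduli of the components for this purpose is due to Teixidor \cite{Tei08}. In \cite{Far26}, such components are analyzed for tensors of rank at most ten. However, two components of odd degree may be separated by any number of components of even degree, each carrying three free parameters. Our new ingredient, Proposition \ref{runs}, bounds the number of matchings across an arbitrarily long chain of this kind. It is proved by letting the elliptic curves become Tate curves at successively faster rates, in the spirit of the chains of loops of \cite{CDPR}.

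Section 2 describes the limits, Section 3 counts the matchings, and Section 4 completes the proofs.

\section{Limit Linear Series}

Let $Y$ be a nonsingular curve with two points $P,Q$, and let $F$ be a rank two bundle with an isomorphism $\det F\cong\omega_Y(mP+nQ)$. Write $M(F)$ for the space of sections of $F$ over $Y-\{P,Q\}$. We normalize the orders of vanishing by
$$p(\sigma)=\ord_P\sigma+\tfrac{1-m}2,\qquad q(\sigma)=\ord_Q\sigma+\tfrac{1-n}2,$$
and call $p+q$ the \emph{weight}. If $a,b$ are values of $p,q$, the sections with $p\ge a$, $q\ge b$ are those of a twist of $F$ with Euler characteristic $2-2(a+b)$. The pairing
$$\langle\sigma,\sigma'\rangle=\operatorname{Res}_P\sigma\wedge\sigma'=-\operatorname{Res}_Q\sigma\wedge\sigma'$$
vanishes if $p(\sigma)+p(\sigma')>0$ or $q(\sigma)+q(\sigma')>0$.

Put $M_a=\{p\ge a,\ q\ge-a\}$. Let $\alpha_a:M_a\to F_P$ and $\beta_a:M_a\to F_Q$ give the coefficients of order $a$ and $-a$ in fixed local coordinates. Such a map is zero if that order cannot occur.

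As in \cite{EH83}, the orders extend to $T\in M(F)\otimes M(F)$ by taking the lowest total order of a term. If $p(T)\ge0$, we call the coefficient of bi-order $(a,-a)$ the \emph{residue of order $a$} of $T$ at $P$, and similarly at $Q$. The wedge product identifies $F_P\otimes F_P$ with $\operatorname{End}F_P$, and the nilpotent elements are the squares $v\otimes v$. For symmetric $T$ it suffices to consider $a\ge0$.

\begin{define}\label{defN}
For a line $\ell\subset F_Q$, the space $N(F,\ell)$ consists of the symmetric tensors $T$ with $p(T)>0$, $q(T)\ge0$, and all residues at $Q$ in $\ell\otimes\ell$. The subspace where $q(T)>0$ is denoted $N(F)$.
\end{define}

Choose two-pointed elliptic curves $X_1,\dots,X_g$ whose $2g$ moduli are algebraically independent over $\mathbb Q$, and glue them in a chain. Let $(C,P,Q)$ and $E$ be as in Proposition \ref{N}. After a finite base change, $E$ extends to a bundle $\mathcal E$ on a nonsingular projective surface fibered over a curve. We may take the special fiber to be a reduced chain $Y_1,Y_2,\dots$, made of the $X_i$ and of rational curves inserted at the nodes. Write $P_i,Q_i$ for the two special points of $Y_i$, with $Q_i$ glued to $P_{i+1}$. The next lemma is a variant of Langton's method \cite{Lan75}.

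\begin{lm}\label{model}
One can choose $\mathcal E$ so that, for every connected subchain $Z$ and every line subbundle $G\subset\mathcal E|_Z$, the number $d=2\deg G-\deg\mathcal E|_Z$ is at most $1$. It is at most $0$ if $Z$ contains an extreme component.
\end{lm}

\begin{proof}
Every extension has $\Delta=4c_2-c_1^2\ge0$. Otherwise Bogomolov's theorem \cite[Theorem 7.3.3]{HL} gives a rank one subsheaf $\mathcal G$ with $2c_1(\mathcal G)-c_1(\mathcal E)$ in the positive cone. This class has positive degree on the fibers, contradicting the semistability of $E$.

Choose $\mathcal E$ with $\Delta$ minimal. The kernel of $\mathcal E\to\mathcal E|_Z/G$ is locally free with discriminant $\Delta-2d-Z^2$. Hence $2d\le-Z^2$.
\end{proof}

Each restriction $F=\mathcal E|_{Y_i}$ has determinant of the form $\omega_{Y_i}(m_iP_i+n_iQ_i)$. By the lemma, there are four types of component. We say that $Y_i$ is
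\begin{enumerate}
\item[I)] \emph{neutral}, if $F=G\oplus G$;
\item[II)] a \emph{site}, if it is elliptic and $F$ is any other semistable bundle of even degree;
\item[III)] \emph{moving}, if it is elliptic and $F$ is stable of odd degree;
\item[IV)] \emph{fixed}, if $F=G_1\oplus G_0$ with $\deg G_1=\deg G_0+1$.
\end{enumerate}
The orders at $P_i$ and $Q_i$ lie in the same class of $\frac12\mathbb Z/\mathbb Z$ in the first two cases, and in different classes in the last two.

For an elliptic component $X=\mathbb C/\Gamma$, fix lifts of its two points and let $\tau=P_i-Q_i$. Let $s:X\to X/\pm1=\mathbb P^1$ be the quotient map and put $s_a=s(a\tau)$. The points $s_a$, $a\ge0$, are distinct. We write $\alpha^{\adj}$ for the adjugate of $\alpha$.

\begin{lm}\label{local}
a) For a site there is a nowhere zero linear pencil $\Lambda(s):F_{P_i}\to F_{Q_i}$, $s\in\mathbb P^1$, such that $\Lambda(s_a)$ is a nonzero multiple of $\beta_a\alpha_a^{\adj}$ for every order $a$. The roots of $\det\Lambda$ are $s(x\pm\tau/2)$ for some $x\in X$. If $\Lambda(s)$ maps a line $e$ into a line $e'$ independent of $s$, then $e,e'$ are the fibers of a subbundle of degree $\frac12\deg F$.

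b) For a moving component there is an isomorphism $u:\mathbb P^1\to\mathbb P(F_{P_i})$ such that $\alpha_a$ is injective with image $u(s_a)$ for every order $a$ at $P_i$. The same holds for $\beta_a$ at $Q_i$.

c) For a fixed component, $\alpha_a$ is injective with image $(G_1)_{P_i}$ for every order $a\ge0$ at $P_i$, with at most one exception. There is no exception if $Y_i$ is rational. The same holds at $Q_i$.
\end{lm}

\begin{proof}
a) Let $\theta$ be the odd theta function and assume first that $F$ splits. Each summand has one section in $M_a$. Up to a factor independent of $a$, it is
$$\theta(z-R)\,\theta(z-P_i)^{a-\frac12}\,\theta(z-Q_i)^{-a-\frac12},\qquad R=x+\tfrac12(P_i+Q_i)-a\tau,$$
where $x$ depends on the summand. By the condition on the determinant, we may take opposite values $\pm x$ for the two summands. With $y=a\tau$ and $\mathbf x=\operatorname{diag}(x,-x)$, we get, up to nonzero scalars,
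\begin{equation}\label{ab}
\alpha_a=\theta(y+\tfrac\tau2-\mathbf x),\qquad\beta_a=\theta(y-\tfrac\tau2-\mathbf x).
\end{equation}
The diagonal entries of $\beta_a\alpha_a^{\adj}$ are $\theta(y-x_\pm)\theta(y+x_\pm)$, where $x_\pm=x\pm\tau/2$. These are linear forms on $X/\pm1$ vanishing at $s(x_\pm)$. The two roots are distinct, because $2x\notin\Gamma$.

If $F$ is a nonsplit self-extension, (\ref{ab}) holds with $\mathbf x=x+\mathbf n$, where $\mathbf n\ne0$ is nilpotent and $2x\in\Gamma$. Up to a constant change of basis in the target, the pencil is then $(s-s(x_+))+\mathbf n$. The last assertion is clear from these two normal forms.

b) Here $M_a$ is spanned by the nowhere vanishing section of a stable bundle of degree one. Twisting this bundle by $\operatorname{Pic}^0X$ and evaluating its section at $P_i$ gives a map $X\to\mathbb P(F_{P_i})$. The fiber over a line is the theta divisor of the corresponding elementary modification, which is semistable of degree zero. So the map has degree two. The pairing of $M_a$ with $M_{-a}$ vanishes, as one sees at $Q_i$. Hence $\alpha_a$ and $\alpha_{-a}$ have the same image for all $a$, and the map factors through $s$.

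c) The rational case is immediate. In the elliptic case, $M_a$ is the space of sections of a sum of line bundles of degrees one and zero. An exception occurs if the second is trivial, or if the section of the first vanishes at $P_i$. Each happens for at most one $a$, and by Serre duality these two values are opposite.
\end{proof}

We call a site \emph{special} if $\Lambda(s_a)$ is singular for some order $a$. By (\ref{ab}), this means that $F$ has a section of weight one. The roots are then $s_b$ and $s_{b+1}$ for an order $b\ge0$, or there is a double root at $s_{1/2}$.

\begin{lm}\label{bare}
The dimension of $N(F)$ is at most $1$ for a special site, $3$ for a neutral elliptic component, and $2$ for a fixed elliptic component. It is zero in all other cases.

For a fixed component, the symmetric tensors in $M(G_0)^{\otimes2}$ with $p,q\ge0$ form a space of dimension at most one, and zero if the component is rational.
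\end{lm}

\begin{proof}
Use bases adapted to both orders. A product of two basis elements can occur in $N(F)$ only if their weights add up to at least two. Weights are at most $\frac12$ on rational and moving components, and at most $1$ in even degree. A neutral component has at most two independent sections of weight one. A nonsplit special site has one. A split special site has two, with $p=\frac12\pm b'$ for some $b'\neq0$, and only their mixed product qualifies.

For a line bundle on an elliptic component, an adapted basis has one element for each value of $p$. All have the same weight $w$, except possibly one of weight $w+1$ with orders $(p_0,q_0)$ and one with orders $(p_0-1,q_0-1)$. For $G_1$ and $G_0$ we have $w=\frac12$ and $w=-\frac12$.

A product in $S^2M(G_0)$ with $p,q\ge0$ must involve the element of weight $w+1$. If $p_0\in\{0,\frac12\}$, only its square qualifies. Otherwise the other factor must have $p=-p_0$. This proves the last assertion. The same argument shows that $S^2M(G_1)$ contributes at most one to $N(F)$. A mixed product in $N(F)$ requires both elements of weight $w+1$, and $S^2M(G_0)$ contributes nothing.
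\end{proof}

We now pass to the limit. Let $t$ be a parameter on the base. Near the node $Q_i=P_{i+1}$, choose analytic coordinates with $zw=t$, $Y_i=\{z=0\}$ and $Y_{i+1}=\{w=0\}$. Rescale a local basis of $\mathcal E$ by a unit and by half-integral powers of $z$ and $w$, so that its wedge product becomes $dz/z$. A section $\sigma\in M(E)$ then has an expansion $\sum\sigma_az^a$, with $\sigma_a\in\mathbb C((t^{1/2}))^2$.

Let $\nu_i(\sigma)$ be the order of $\sigma$ along $Y_i$, plus half the order along $Y_i$ of a generator of $\det\mathcal E$ viewed as a relative differential. Then
\begin{equation}\label{val}
\nu_{i+1}(\sigma)=\min_a\val_t\sigma_a,\qquad\nu_i(\sigma)=\min_a(\val_t\sigma_a+a).
\end{equation}
The same formulas hold for tensors $T=\sum T_{a,b}z^a\otimes z^b$, with $a+b$ in place of $a$.

\begin{pr}\label{limit}
A finite-dimensional subspace of $N(E,\ell)$ specializes to a complex vector space of the same dimension, consisting of collections of symmetric tensors $T_i\in M(\mathcal E|_{Y_i})^{\otimes2}$ such that:

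a) $p(T_i)\ge0$ and $q(T_i)\ge0$;

b) the residues vanish at $P$, agree on the two sides of each node, and lie in $\bar\ell\otimes\bar\ell$ at $Q$, where $\bar\ell$ is the limit of $\ell$;

c) all residues are nilpotent.
\end{pr}

\begin{proof}
We may assume that the base change was chosen so that $\ell$ and the subspace are defined. Take the lattice of tensors with $\nu_i(T)\ge0$ for all $i$. Its reduction modulo $t$ injects into the direct sum of the reductions on the $Y_i$. By (\ref{val}), at each node
$$\val_tT_{a,b}\ge\max(0,-a-b).$$
Together with the conditions at $P$ and $Q$, this gives a) and b).

Through the pairing, $T$ acts on $M(E)$. It has finite rank and strictly increases $p$, so it is nilpotent. The vanishing cycle of a node is homologous to a loop around $P$. Hence the pairing is, up to sign, $\sum_a\sigma_a\wedge\sigma'_{-a}$, and the block matrix $(t^{(a-b)/2}T_{a,-b})_{a,b}$ is nilpotent. Its $(a,b)$ entry has valuation at least $|a-b|/2$. So its reduction is block diagonal, and the blocks are the residues.
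\end{proof}

\section{Matching directions along a chain}

Cut the special fiber at the moving and fixed components, and omit the neutral ones. Each piece gives data of the following kind.

\begin{define}
A \emph{string} consists of planes $F_0,\dots,F_h$, a class of orders in $\frac12\mathbb Z/\mathbb Z$, pencils $\Lambda_i:F_{i-1}\to F_i$ coming from $h$ sites, and two ends. The left end is of one of three types:
\begin{enumerate}
\item[I)] \emph{moving}: it assigns to the order $a$ a line $u(s_a)\subset F_0$ as in Lemma \ref{local} b);
\item[II)] \emph{fixed}: it assigns the same line to all orders;
\item[III)] \emph{closed}: it assigns no line.
\end{enumerate}
The right end is defined in the same way in $F_h$. All elliptic curves involved have algebraically independent moduli. We write $\Lambda_i(a)$ for the value of $\Lambda_i$ at the point $s_a$ of its own curve.

A \emph{run} of order $a\ge0$ is a sequence of lines $\ell_i\subset F_i,\dots,\ell_j\subset F_j$ such that $\Lambda_m(a)$ is invertible and maps $\ell_{m-1}$ to $\ell_m$ for $i<m\le j$. In addition, either $i=0$ and $\ell_0$ is the line assigned by the left end, or $\ell_i$ is the image of $\Lambda_i(a)$. Likewise, either $j=h$ and $\ell_h$ is the line assigned by the right end, or $\ell_j$ is the kernel of $\Lambda_{j+1}(a)$.
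\end{define}

Replacing the pencils by their adjugates reverses a string together with its runs. We consider a finite set of $\mathsf r$ runs in which no two runs of the same order share a plane. Let $f$ be the number of special sites. Put $\epsilon=3,1,0$ according as the right end is moving, fixed or closed.

\begin{pr}\label{runs}
If the left end is moving, then
$$\text{\rm(i)}\quad\mathsf r\le3h+\epsilon,\qquad\qquad\text{\rm(ii)}\quad\mathsf r\le4(h-f)+2f+\epsilon.$$
\end{pr}

\begin{proof}
Let $A$ be a finite set of nonnegative orders containing those of the runs and those of the roots of the special sites.

\emph{Choice of valuations.} Number the elliptic curves from left to right, starting with $0$. Let $K_i\subset\mathbb C$ be the algebraic closure of the field generated by the two moduli of the $i$-th curve. For any $\vartheta>0$, there is a real valuation on $K_i$, trivial on $\mathbb Q$, for which this curve is a Tate curve with parameter $\mathsf q$ and $\tau/2$ is represented by an element of absolute value $|\mathsf q|^{\vartheta/2}$. Indeed, a Tate pair with these absolute values can be chosen to have independent moduli.

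Tate's coordinate $\mathsf x(z)$ \cite[V.3]{Sil94} satisfies $|\mathsf x(z)|=|z|$ for $|\mathsf q|^{1/2}<|z|<1$. It satisfies $|\mathsf x(z)|\ge1$ for $|z|=1$, and $|\mathsf x(z)|\le|z|$ for $|z|=|\mathsf q|^{1/2}$. We use the coordinate $s=1/\mathsf x$, passing to the completion when needed. Let $r,r'$ be the two points $s(x\pm\tau/2)$, with $|r|\le|r'|$. Call $a\in A$ \emph{low} if $|s_a|<|r|$, \emph{high} if $|s_a|>|r'|$, and \emph{middle} otherwise. We use two choices of $\vartheta$.

The \emph{standard} choice is $\vartheta$ very small. Then $|s_a|=|\mathsf q|^{-a\vartheta}$ for $a>0$, and $s_0=0$. Whatever $x$ is, at most two orders are middle, since the points $x\pm\tau/2$ differ by $\tau$. If $|r|=|r'|$, then either all orders are low, or $|r|=|\mathsf q|^{-\vartheta/2}$ and all but at most one are high.

The second choice is used only in the proof of (ii), for a special site with distinct roots $s_b,s_{b+1}$. Take $\vartheta$ irrational and very close to $1/(2b+2)$. Then the $|s_a|$ are distinct and $|s_{b+1}|$ is the largest, so no order is high.

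The fields $K_i$ are algebraically independent. We can therefore choose successively places
$$\mathbb C=\Omega_{h+2}\longrightarrow\Omega_{h+1}\longrightarrow\dots\longrightarrow\Omega_1$$
such that $\Omega_{i+1}$ contains $K_0\cdots K_i$, and $\Omega_{i+1}\to\Omega_i$ comes from a real valuation that is trivial on $K_0\cdots K_{i-1}$ and is the chosen one on $K_i$. If the right end is not moving, we take the first place to be trivial.

\emph{The induction.} We move from left to right, setting some runs aside. Every run that ends is set aside. At $F_i$ we maintain a partition of $A$ into intervals, called \emph{blocks}, and a basis of $F_i$, with the following property:
\begin{quote}
Within each block, the lines of the remaining runs have distinct reductions in $\mathbb P^1(\Omega_{i+1})$.
\end{quote}
The \emph{cost} is the number of runs set aside, plus the number of blocks, minus one. At $F_0$ the property holds with cost zero, because the $s_a$ are distinct points defined over $K_0$.

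For (i) we show that each site raises the cost by at most three. For (ii) we keep a single block throughout, and show that a site raises the cost by at most two if it is special and four otherwise.

Consider $\Lambda=\Lambda_i$. The basis of $F_{i-1}$ spans a lattice over the valuation ring of $\mathbb C\to\Omega_{i+1}$. Its images under the two coefficients of $\Lambda$ span a lattice in $F_i$, of which we choose a basis. Let $\bar\Lambda$ be the reduced pencil over $\Omega_{i+1}$.

If $\det\bar\Lambda=0$, then $\bar\Lambda$ has a constant kernel, since its images span the plane. Its image depends on $s$ through an isomorphism of projective lines. Set aside the runs whose lines reduce to the kernel, at most one in each block, and merge all blocks. The cost grows by at most one.

Assume $\det\bar\Lambda\ne0$. Its roots $r,r'$ still have the form $s(x\pm\tau/2)$. If $\bar\Lambda$ is a linear form times a constant matrix, set aside the incoming and outgoing runs whose order is at the root. This costs at most two.

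Otherwise, in suitable coordinates on the two projective lines, $\bar\Lambda(s)$ acts by
$$\xi\longmapsto\lambda(s)\xi,\qquad\lambda(s)=\frac{s-r}{s-r'}.$$
If $r=r'$, it acts instead by $\xi\mapsto\xi+1/(s-r)$, and what follows is to be read additively. Roots at infinity are interpreted homogeneously. The fixed points of this action are the kernels and the images of $\bar\Lambda$ at its roots. A run that ends here therefore arrives at a fixed point, and runs that begin here leave from distinct fixed points.

For the place $\Omega_{i+1}\to\Omega_i$, the incoming points $\xi_a$ of a block have distinct reductions. We have to make the outgoing points of a block distinct over $\Omega_{i+1}$. Write
$$\lambda(s_a)=\lambda(0)(1+\eta_a)\quad(a\text{ low}),\qquad\lambda(s_a)=\lambda(\infty)(1+\eta_a)\quad(a\text{ high}).$$
Then $|\eta_a|$ is proportional to $|s_a|$ for low orders and to $|s_a|^{-1}$ for high orders. In the multiplicative case $|\eta_a|<1$.

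If $|r|<|r'|$, two of the $\lambda(s_a)$ have the same leading term only when both orders are low or both are high. If $|r|=|r'|$, all orders but at most one are of a single kind, low or high. We set aside the run of the exceptional order, unless the site is special, in which case that order is at the root. There are now two cases.

\emph{Case 1: the fixed points have the same reduction.} This includes $r=r'$. Normalize $\xi$ so that the points not having this reduction form a subgroup $U=\{|\xi-1|\le\varrho\}$, where $\varrho<1$ in the multiplicative case. The subgroup $\{|\xi-1|<\varrho\}$ acts trivially on the reduced projective line.

Let $A_-$ and $A_+$ be the sets of low and of high orders with $|\eta_a|<\varrho$. For the standard valuation, they are an initial and a final segment of $A$. A block contained in one of them keeps distinct points. Merge all the other blocks into one, after setting aside from each of them the run, if any, having the same reduction as the fixed points. This includes the runs that end here, and raises the cost by at most one.

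Next set aside the runs with $|\eta_a|=\varrho$. There is at most one low and one high. Counting the exceptional order above, this adds at most two to the cost. It adds at most one for a special site in (ii), since then only one of the two kinds occurs.

Suppose that two outgoing points of the merged block coincide. They are not fixed points, so $\lambda(s_a)/\lambda(s_b)=\xi_b/\xi_a\in U$. Then $a,b$ both lie in $A_-$ or both lie in $A_+$. In particular they belonged to the same old block, and $\xi_a,\xi_b$ have the same reduction. This is a contradiction.

\emph{Case 2: the fixed points have distinct reductions.} We may take $\xi$ to be a coordinate on the reduced line as well. Multiplication by $1+\eta_a$ acts trivially there. So the low points of a block remain distinct, and so do its high points. If $|r|=|r'|$, we are done at cost at most one. Assume $|r|<|r'|$.

Suppose that the site is not special. Set aside the runs of middle order, of which there are at most two. For (i), split the block that contains both low and high orders, if there is one. The total cost is at most three. For (ii), set aside instead the runs reducing to $0$ or $\infty$. The remaining low and high points then have images of different absolute values, and the total cost is at most four.

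Suppose that the site is special, with roots $s_b,s_{b+1}$. If $b$ and $b+1$ lie in the same block, as always in (ii), set aside the runs of that block reducing to $0$ or $\infty$. These include the runs that end here. The remaining $\xi_a$ of the block are units. The low orders, the high orders, and each middle order other than $b,b+1$ give different values of $|\lambda(s_a)|$. The new runs start at $0$ and $\infty$. So the outgoing points are distinct, at cost at most two. If $b$ and $b+1$ lie in different blocks, set aside the runs that end here and make $\{b,b+1\}$ a new block. This costs at most three.

\emph{The right end.} Suppose that there are $n$ blocks at $F_h$. No run remains at a closed end, and at most $n$ remain at a fixed end. At a moving end, the line of order $a$ is spanned by $v_0+s_av_1$ for two independent vectors $v_0,v_1$. With the standard valuation, its reduction is constant on an initial segment of $A$ and constant on a final segment, and at most one order lies between them. So at most $n+2$ runs remain. In each case $\mathsf r$ is at most the cost plus $\epsilon$.
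\end{proof}

Call a string \emph{degenerate} if both ends are fixed and there are lines $e_i\subset F_i$, equal to the assigned ones at the two ends, with $\Lambda_i(s)e_{i-1}\subset e_i$ for all $s$ and $i$.

\begin{cor}\label{count}
Consider a nondegenerate string with $e$ moving ends.

a) One has $\mathsf r+f\le\frac72h+\frac32e$.

b) If the left end is fixed, then $\mathsf r\le2h+e$, or $h\ge1$ and $\mathsf r\le3(h-1)+\epsilon$.
\end{cor}

\begin{proof}
If the left end is moving, the average of (i) and (ii) gives
\begin{equation}\label{avg}
\mathsf r+f\le\tfrac72h+\epsilon .
\end{equation}
After reversing the string if necessary, this proves a) for $e\ge1$.

Now let the left end be fixed, with line $e_0$. As long as $\Lambda_i(s)$ maps $e_{i-1}$ into a constant line $e_i$, it vanishes on $e_{i-1}$ at just one value of $s$. If this value is some $s_a$, set aside the incoming and outgoing runs of order $a$. Thus, at the price of at most two runs per site, all remaining runs lie in $e_i$.

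If this continues up to $F_h$, at most one run remains at a moving right end. None remains at any other right end, by nondegeneracy. So $\mathsf r\le2h+e$.

Otherwise we reach a first site $i$ for which $s\mapsto\Lambda_i(s)e_{i-1}$ is an isomorphism onto $\mathbb P(F_i)$. No remaining run ends there, and every outgoing one has line $\Lambda_i(a)e_{i-1}$. This site is a moving left end for the rest of the string, and (i) gives b). If $e=0$, then (\ref{avg}) gives
$$\mathsf r+f\le3(i-1)+1+\tfrac72(h-i)+1\le\tfrac72h.$$
Finally, a string with $e=0$ and a closed left end reduces to this case by reversal, after replacing the right end by a fixed one if it is also closed.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{N}]
Let $\bar N$ be the limit of a finite-dimensional subspace of $N(E,\ell)$. On each fixed component, impose that the part of $T_i$ in $M(G_0)^{\otimes2}$ vanish. By Lemma \ref{bare}, this is at most one condition for each fixed elliptic component. Call the resulting subspace $N'$.

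Divide the special fiber into strings. A moving or fixed component gives an end of the same name to the string on each side of it. In the fixed case the assigned line is the fiber of $G_1$. The end at $P$ is closed, and the end at $Q$ is fixed with line $\bar\ell$.

No string is degenerate. Indeed, by Lemma \ref{local} a), the lines $e_i$ would give a line subbundle on the corresponding subchain, including its fixed components. It would have $d=2$, or $d=1$ on a subchain containing $Q$. Both contradict Lemma \ref{model}.

At a given node and order, the residues of $N'$ form a linear space of nilpotent $2\times2$ matrices. Such a space is zero or is $\ell'\otimes\ell'$ for a line $\ell'$. We claim that these lines form runs.

Since $p(T_i),q(T_i)\ge0$, the tensor $T_i$ acts on $M_a$ by an operator $B$, and
$$\alpha_aB=R\alpha_a,\qquad\beta_aB=R'\beta_a,$$
where $R,R'$ are, up to sign, its residues of order $a$ at $P_i$ and $Q_i$. On a moving component, the residue thus preserves $u(s_a)$, so its line is $u(s_a)$. On a fixed component, its line is the fiber of $G_1$, by the definition of $N'$.

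At a site, $(\alpha_a,\beta_a)$ is injective, so $B$ is nilpotent. Taking adjugates in the first equation gives $B\alpha_a^{\adj}=\alpha_a^{\adj}R$, and hence
$$\Lambda(s_a)R=R'\Lambda(s_a).$$
If $\Lambda(s_a)$ is invertible, each residue determines the other and their lines correspond. If it is singular, the line of a nonzero $R$ is its kernel, and the line of a nonzero $R'$ is its image.

On a neutral component, $F=G\otimes\mathbb C^2$. By (\ref{ab}), an adapted basis of $M(G)$ has orders $(a,-a)$, except possibly for two elements of orders $(\frac12,\frac12)$ and $(-\frac12,-\frac12)$. So the residues of order $a$ at the two points agree, up to a nonzero constant and transposition. This proves the claim.

All residues of an element of $N'$ are therefore determined by one scalar for each run. An element with no residues lies in $\bigoplus N(\mathcal E|_{Y_i})$. By Lemma \ref{bare},
$$\dim\bar N\le\sum_{\text{strings}}(\mathsf r+f)+3\,\#\{\text{neutral or fixed elliptic components}\}.$$
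By Corollary \ref{count} a), each site contributes at most $\frac72$ to the sum, and each moving component at most $3$. There are $g$ elliptic components, so $\dim\bar N\le7g/2$.
\end{proof}

We deduce dimension from emptiness by intersecting with ample divisors, as in \cite{FHL}. Recall that in even degree, the bundles that have a section after a fixed twist of slope $g-1$ form an ample divisor in $SU_C(2,L)$ \cite{DN89}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\dim\mathcal B^k_L\ge n\ge0$ for generic $(C,D)$. These loci are proper over the parameter space. So the same inequality holds for the curve $(C,P,Q)$ of Proposition \ref{N} and $D=\delta P$.

For $E\in\mathcal B^k_L$ and a line $\ell\subset E_Q$, put $E'=E$ if $\delta$ is even, and $E'=\ker(E\to E_Q/\ell)$ if $\delta$ is odd. The bundles $E'$ are semistable of even degree. We claim that they fill a closed subset of dimension at least $n$ in their moduli space.

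Only the odd case needs proof. Then $E$ has finitely many subbundles of degree $\frac12(\deg E-1)$. Indeed, distinct ones are not isomorphic, by stability. If $G$ is one of them, all the others lie on the curve $\{LG^{-1}(-x):x\in C\}$ in the Picard variety. Two such curves with different $G$ meet in finitely many points, as $g\ge2$. So $E'$ is stable for generic $\ell$. A stable $E'$ comes from at most a one-parameter family of pairs $(E,\ell)$, and the claim follows.

Choose integers $0\ll a_1\ll\dots\ll a_n$, and $b_j$ such that $E'(b_jQ-a_jP)$ has slope $g-1$. By ampleness, there is a pair $(E,\ell)$ for which each of these $n$ twists has a nonzero section $\sigma_j$. Its Serre dual, which is again a twist of $E'$, has a nonzero section $\sigma_j'$. The symmetric products $\sigma_j\sigma_j'$ lie in $N(E,\ell)$.

Choose $V\subset H^0(E)$ of dimension $k$, and $W\subset H^0(E(\delta P))$ of dimension $k+\delta$ containing $V$. The symmetric products $V\cdot W$ also lie in $N(E,\ell)$, and span a space of dimension $c$.

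A section of a semistable bundle of slope at most $g-1$ vanishes to order at most $g-1$. Hence the $\sigma_j,\sigma_j'$ have distinct orders at $P$, different from all orders occurring in $W$. They are thus linearly independent modulo $W$, and
$$c+n\le\dim N(E,\ell)\le7g/2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
The $\Theta_a$ are ample. By properness, it suffices to show that on the curve of Proposition \ref{N}, a semistable $E$ with canonical determinant lies in at most $3g-3$ of the $\Theta_a$, $a\ge0$. Indeed, an intersection of excessive dimension could be cut further to give a point lying in $3g-2$ of them.

Let $\sigma\neq0$ be a section of $E(aQ-aP)$. Let $\sigma_i$ be its leading term along $Y_i$ if $\nu_i(\sigma)+ai$ is minimal, and zero otherwise. By (\ref{val}), $\sigma_i\in M_a$ and $\beta_a\sigma_i=\alpha_a\sigma_{i+1}$.

The orders at $P$ and $Q$ lie in $\frac12+\mathbb Z$. Cut the chain at all nodes with orders in this class. Each piece is either one component of even degree, or a string with integral orders together with its two end components. Attribute $a$ to a piece on which some $\sigma_i$ is nonzero.

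On a piece of the first kind, $\sigma_i$ has weight one. The component is then elliptic, and $a$ is determined by it.

On a piece of the second kind, first put aside the exceptional orders of Lemma \ref{local} c), at most one for each fixed elliptic end. For any other $a$, the values of the $\sigma_i$ at the inner nodes are not all zero, and lie in the assigned lines at the two ends. By (\ref{ab}), neutral components transport these values isomorphically, since $a$ is an integer. At a site, the values $v,v'$ on the two sides satisfy
$$\beta_a\alpha_a^{\adj}v=(\det\alpha_a)v',\qquad\alpha_a\beta_a^{\adj}v'=(\det\beta_a)v.$$
So a maximal sequence of nonzero values begins at the left end or in the image of a singular $\Lambda_i(a)$. It finishes at the right end or in a kernel. At each singular site in between, either the incoming value is in the kernel or the outgoing value is in the image. Hence the sequence contains a run of order $a$.

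By Proposition \ref{runs} (i) and Corollary \ref{count} b), a piece of genus $\gamma$ receives at most $3\gamma-3$ values of $a$, or at most $2\gamma$, or else it has two fixed ends and receives at most $3\gamma-2$. If some piece is of the first type, the total is at most $3g-3$. The same holds if all are of the second type, since $2g\le3g-3$. Finally, the elliptic curve $Y_1$ is not fixed, by Lemma \ref{model}, so it does not belong to a piece of the third type. If there is such a piece, the piece containing $Y_1$ saves at least one more unit, and the total is again at most $3g-3$.
\end{proof}

\end{document}
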